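\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{res}{Result}

\newenvironment{pf}{\par\noindent{\bf Proof: }}{\hfill$\square$\par\medskip}

\newcommand{\CC}{{\bf C}}
\newcommand{\NN}{{\bf N}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\QQ}{{\bf Q}}
\newcommand{\one}{{\bf 1}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cM}{{\cal M}}
\DeclareMathOperator{\car}{car}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\length}{length}
\newcommand{\crel}{\car^{\rm rel}}
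\newcommand{\csh}{\car^{\sharp}}

\title{Integer Translations and the Slopes of the Bernstein Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Let $f_1,\dots,f_p$ be holomorphic functions on a complex manifold $X$ of
dimension $n$, and put $F=f_1\cdots f_p$. Integrating
$|f_1|^{2s_1}\cdots|f_p|^{2s_p}$ against a test form gives a function of
$s=(s_1,\dots,s_p)$ whose meromorphic continuation has its poles along affine
hyperplanes \cite{KK}. The directions of these hyperplanes carry geometric
information about the map $(f_1,\dots,f_p)$, as F.~Loeser showed in \cite{L}.

Such continuations are governed by functional equations. Write
$f^s=f_1^{s_1}\cdots f_p^{s_p}$, $\one=(1,\dots,1)$ and
$\cD_X[s]=\cD_X\otimes_\CC\CC[s]$. For a section $m$ of a holonomic
$\cD_X$-module, set
$$N=\cD_X[s]\,mf^s,\qquad Q=\frac{\cD_X[s]\,mf^s}{\cD_X[s]\,mf^{s+\one}} .$$
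The Bernstein ideal $\cB(m,x_0)$ at a point $x_0\in X$ is the annihilator of
$Q_{x_0}$ in $\CC[s]$. By a theorem of C.~Sabbah \cite{S1,S2}, it contains a
product of affine forms whose linear parts have coefficients in $\NN$. It need
not be principal \cite{BM}. Ph.~Maisonobe \cite{M} described the shape of its
zero set, and deduced that there is a smallest possible set of linear parts.

{\bf We give a short proof of Maisonobe's theorem in its full generality.
Sabbah's theorem, on which the original proof depends, is obtained along the
way.} The six results below are those of \cite{M}, numbered as in its arXiv
version; the third is the main one. They are expressed through the relative
characteristic variety $\crel\subset T^*X\times\CC^p$, for which the $s_i$ have
order zero.

\begin{res}\label{r1}
We have $\crel N=\Lambda\times\CC^p$, with $\Lambda$ a conic Lagrangian analytic
subset of $T^*X$.
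\end{res}

\begin{res}\label{r2}
We have $\crel Q=\bigcup_\alpha T^*_{X_\alpha}X\times S_\alpha$, where the
$T^*_{X_\alpha}X$ are some of the irreducible components of $\Lambda$ and the
$S_\alpha$ are nonempty proper algebraic subsets of $\CC^p$. The zero set of
$\cB(m,x_0)$ is the union of the finitely many $S_\alpha$ with
$x_0\in X_\alpha$.
\end{res}

\begin{res}\label{r3}
Every $S_\alpha$ has dimension $p-1$. Its components of that dimension are
affine hyperplanes $H_{\alpha,\beta}=\{L_{\alpha,\beta}=\gamma_{\alpha,\beta}\}$,
where the linear forms $L_{\alpha,\beta}$ have coprime coefficients in $\NN$.
Each of its other components lies in $H_{\alpha,\beta}-k\one$ for the same
$\alpha$, some $\beta$ and some $k\in\NN$.
\end{res}

The proof of Result~\ref{r3} in \cite{M} has two substantial ingredients. One is
Sabbah's theorem, whose proof uses $V$-multifiltrations and an adapted fan (see
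\cite{Ba} for a version with Gr\"obner fans). The other is the theory of pure
modules over Auslander regular rings \cite[Appendix IV]{Bj}: one constructs a
maximal tame pure extension of $N$, shows that its quotient by its translate is
pure, and finds on that quotient a good filtration with pure graded module. The
same route is taken in \cite{BVWZ2}. For polynomial $f_i$ and $m=1$, R.~van der
Veer \cite{V} gave another proof that each component of the zero set of the
Bernstein ideal has an integer translate inside a component of codimension one.
It goes through Gr\"obner bases, Sabbah's specialization complex, and the theorem
of \cite{BLSW} on the support of that complex.

We replace each of the two ingredients by a one-paragraph argument about the
modules $N_a=\cD_X[s]\,mf^{s+a}$, where $a$ runs over the whole lattice $\ZZ^p$.
\begin{itemize}
\item For any $v\in\ZZ^p$ with positive coordinates, every chain
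$(N_{a+jv})_{j\in\ZZ}$ passes from above $N$ to below $N_\one$. Counting
components then shows that a hypersurface contained in $S_\alpha$ is invariant
under a sublattice of rank $p-1$ that does not contain $v$. This gives the
hyperplanes and the signs (Proposition~\ref{phyp}).
\item The graded module of $N$ is Cohen--Macaulay at a general point. By
translation, that of a suitable $N_a$ is Cohen--Macaulay at a point above any
prescribed value of $s$. Since $N/N_a$ embeds in $N_a/bN_a$ for a polynomial
$b(s)$, its characteristic variety has no small component there
(Proposition~\ref{psmall}).
\end{itemize}
Apart from the formalism of good filtrations, the proofs of Results~\ref{r1}
to~\ref{r5} use two classical theorems on $\cD$-modules: O.~Gabber's involutivity
theorem, which \cite{M} also uses, and M.~Kashiwara's theorem on localization
along a hypersurface, which serves only for Result~\ref{r1}. We do no homological
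algebra over $\cD_X[s]$.

Let $\cH(x_0,m)$ be the set of directions of the $H_{\alpha,\beta}$ with
$x_0\in X_\alpha$. Its elements are the {\bf slopes} at $x_0$. For a nonzero
polynomial $b$, let $\ini b$ be its homogeneous part of highest degree.

\begin{res}\label{r4}
The ideal $\cB(m,x_0)$ contains a product of affine forms whose set of directions
is $\cH(x_0,m)$, and every product of affine forms in $\cB(m,x_0)$ involves all
these directions. The ideal $\ini\cB(m,x_0)$ generated by the $\ini b$,
$b\in\cB(m,x_0)$, has principal radical, and its zero set is the union of the
slopes.
\end{res}

\begin{res}\label{r5}
The map $\Exp(s)=(e^{2i\pi s_1},\dots,e^{2i\pi s_p})$ sends the zero set of
$\cB(m,x_0)$ onto a finite union of translated subtori
$\{\sigma_1^{l_1}\cdots\sigma_p^{l_p}=\lambda\}$. The exponents which occur are
exactly the primitive vectors $l\in\NN^p$ such that $\{\sum l_is_i=0\}$ is a
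slope.
\end{res}

When $\cD_Xm$ is regular, J.~Brian\c{c}on, Ph.~Maisonobe and M.~Merle attach to
its characteristic variety a subset $W^\sharp$ of $T^*X\times\CC^p$, recalled in
\S\ref{sreg}. Taking their results as input, as \cite{M} does, we recover the
geometric description of $\Lambda$ and of the slopes.

\begin{res}\label{r6}
If $\cD_Xm$ is regular holonomic, then $\Lambda$ is the fibre of $W^\sharp$ over
$s=0$. The slopes at $x_0$ are the images in $\CC^p$ of those irreducible
components of $W^\sharp\cap F^{-1}(0)$ that meet the fibre over $x_0$.
\end{res}

Several steps have earlier sources. The translation argument for the product form
of $\crel N$, the use of involutivity in \S\ref{sprod}, and the multiplicity
counts in Lemma~\ref{lcut}(2) and Lemma~\ref{lrules}(3) come from \cite{M}; we
prove them again, so that no statement of \cite{M} is assumed. A form of
Lemma~\ref{lcut}(1) appears in \cite{BVWZ}. That paper also exploits a generic
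Cohen--Macaulay property, over $\cD_X[s]$ and along the components of codimension
one, but it takes Result~\ref{r3} as an input. D.~Davis and R.~Yang \cite{DY} use
the resolution of turning points to construct submodules of $N[1/F]$ that are flat
over $\CC[s]$; we need a property of this kind at one point only. Finally,
Proposition~\ref{phyp} is in the spirit of the Ore--Sato theorem on cocycles of
$\ZZ^p$ with values in rational functions (see the appendix of \cite{Sa}).

\tableofcontents

\section{Characteristic varieties of a $\cD_X[s]$-module}

\subsection{The relative filtration and the sharp filtration}\label{sfil}

The order filtration of $\cD_X$ extends to $\cD_X[s]$ in two ways. The $s_i$ have
order $0$ in the \underline{relative} filtration and order $1$ in the
\underline{sharp} filtration. The second is needed only for Result~\ref{r6}. In
both cases the graded ring is locally $\cO_X[\xi,s]$, and the stalks of $\cD_X[s]$
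are Noetherian. We write $\pi$ for the projections of $T^*X$ and of
$T^*X\times\CC^p$ onto $X$.

Let $E$ be a coherent $\cD_X[s]$-module with a good filtration $(E_k)$ of either
kind; such filtrations exist locally. Extending scalars in $\gr E$ gives a
coherent analytic sheaf $\cG(E)$ on $T^*X\times\CC^p$, with stalks
$$\cG(E)_w=\cO_w\otimes_{\cO_{X,x}[\xi,s]}\gr E_x,\qquad x=\pi(w).$$
Here $\cO_w$ is the ring of holomorphic germs at $w$. It is flat over
$\cO_{X,x}[\xi,s]$, since it has the same completion as the localization of that
ring at $w$. The support of $\cG(E)$ is denoted by $\crel E$ or $\csh E$, and by
$\car E$ in statements valid for both. It is defined, locally on $X$, by equations
polynomial in $(\xi,s)$.

We use the usual properties of good filtrations \cite[Appendix III]{Bj}. The set
$\car E$, and the multiplicities of $\cG(E)$ along its components, do not depend
on the filtration. In an exact sequence $0\to E'\to E\to E''\to0$ of coherent
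modules, the induced filtrations are good and give an exact sequence
$$0\to\cG(E')\to\cG(E)\to\cG(E'')\to0 .$$
Thus $\car E=\car E'\cup\car E''$, and multiplicities along a component of
$\car E$ add.

For $c\in\CC^p$, put $E(c)=E/\sum_i(s_i-c_i)E$. This is a coherent
$\cD_X$-module, with a characteristic variety $\car_{\cD_X}E(c)\subset T^*X$. A
good filtration over $\cD_X$ is good for both filtrations of $\cD_X[s]$, so
$$\crel E(c)=\car_{\cD_X}E(c)\times\{c\},\qquad
\csh E(c)=\car_{\cD_X}E(c)\times\{0\}.$$

\subsection{A Nullstellensatz with polynomial variables}

\begin{lemma}\label{lnull}
Let $y=(y_1,\dots,y_q)$, let $I$ be the ideal of $\cO_{X,x}[y]$ generated by
$g_1,\dots,g_r$, and let $Z\subset U\times\CC^q$ be the zero set of the $g_i$,
where $U$ is a small neighbourhood of $x$.
\begin{enumerate}
\item If $h\in\cO_{X,x}[y]$ vanishes on $Z$ above a neighbourhood of $x$, then
$h\in\sqrt I$.
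\item Above a neighbourhood of $x$, the sheaf of holomorphic functions vanishing
on $Z$ is generated by finitely many elements of $\sqrt I$.
\end{enumerate}
\end{lemma}

\begin{pf}
Let $g_i^*,h^*$ be the homogenizations in $y$, with a new variable $y_0$, and let
$Z^*\subset U\times\CC^{q+1}$ be the cone defined by the $g_i^*$. The function
$y_0h^*$ vanishes on $Z^*$ near $(x,0)$. By the analytic Nullstellensatz,
$(y_0h^*)^k=\sum u_ig_i^*$ with $u_i$ holomorphic at $(x,0)$. Keep the terms of
the same degree in $(y_0,y)$ as the left side and put $y_0=1$. This gives (1).

Since $Z^*$ is a cone, its ideal at $(x,0)$ has finitely many generators that are
homogeneous polynomials in $(y_0,y)$. By Cartan's coherence theorem they generate
the ideal sheaf of $Z^*$ near $(x,0)$, and so, by homogeneity, everywhere above a
neighbourhood of $x$. Where $y_0\ne0$ we have $Z^*\simeq Z\times\CC^*$. Putting
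$y_0=1$ therefore gives generators of the ideal sheaf of $Z$, and they lie in
$\sqrt I$ by (1).
\end{pf}

\subsection{Quotient by a polynomial in $s$}

The symbol $\sigma$ of a nonzero $b\in\CC[s]$ is $b$ itself for the relative
filtration, and $\ini b$ for the sharp one.

\begin{lemma}\label{lcut}
Let $E$ be a coherent $\cD_X[s]$-module with a good filtration, give $E/bE$ the
quotient filtration, and let $w\in T^*X\times\CC^p$.
\begin{enumerate}
\item If $\sigma$ is injective on $\cG(E)_w$, then
$\cG(E/bE)_w=\cG(E)_w/\sigma\cG(E)_w$.
\item If $\sigma$ vanishes identically on no component of the germ of $\car E$ at
$w$, then $\car(E/bE)=\car E\cap\{\sigma=0\}$ near $w$.
\end{enumerate}
\end{lemma}

\begin{pf}
We work with stalks at $\pi(w)$. Let $d$ be the order of $b$, and let $G=\gr E$.
Define graded submodules $I_j$ ($j\ge0$) and $K_j$ ($j\ge1$) of $G$, whose parts
of degree $k$ are the images of
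$$E_k\cap bE_{k-d+j}\qquad\text{and}\qquad\{e\in E_k\ ;\ be\in E_{k+d-j}\}$$
respectively. The $I_j$ increase from $I_0=\sigma G$ and become stationary at the
kernel $I$ of $G\to\gr(E/bE)$. The $K_j$ decrease from $K_1=\ker(\sigma:G\to G)$.
Since $b$ is central, $e\mapsto be$ induces surjective linear maps
\begin{equation}\label{eKI}
K_j/K_{j+1}\longrightarrow I_j/I_{j-1}\qquad(j\ge1).
\end{equation}
Tensor everything with the flat ring $\cO_w$, keeping the same letters. If
$K_1=0$, then (\ref{eKI}) gives $I=\sigma G$, which is (1).

In (2) the inclusion $\subset$ is clear. Let $\mathfrak p$ be a minimal prime of
the support of $G/\sigma G$. By the hypothesis, $G_{\mathfrak p}$ has dimension
one. By (\ref{eKI}),
$$\length(G/I)_{\mathfrak p}\ \ge\
\length(G/\sigma G)_{\mathfrak p}-\length(K_1)_{\mathfrak p}.$$
The right side is the multiplicity of $G_{\mathfrak p}$ with respect to the
parameter $\sigma$, which is positive \cite[Chapter IV, A]{Se}. Hence
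$\mathfrak p$ belongs to the support of $G/I$.
\end{pf}

\begin{lemma}\label{lreg}
Let $T$ be a countably generated $\cD_{X,x}[s]$-module. There is $c\in\CC^p$ such
that, for every $i$, multiplication by $s_i-c_i$ is injective on
$T/\sum_{j<i}(s_j-c_j)T$.
\end{lemma}

\begin{pf}
The eigenspaces of $s_i$ in a module are submodules, and their sum is direct. So
$s_i$ has finitely many eigenvalues in a Noetherian module, and countably many in
a countably generated one. Choose $c_1,\dots,c_p$ one after the other.
\end{pf}

\section{$\cD_X[s]$-modules with characteristic variety over a Lagrangian}

In this section $\Lambda$ is a closed conic Lagrangian analytic subset of $T^*X$.
Its irreducible components are conormal spaces $\Lambda_\alpha=T^*_{X_\alpha}X$,
and the $X_\alpha=\pi(\Lambda_\alpha)$ form a locally finite family of closed
analytic subsets of $X$. All filtrations are relative.

\subsection{Product structure}\label{sprod}

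Gabber's theorem \cite{G} states that, for a finitely generated module over a
filtered $\QQ$-algebra with commutative Noetherian graded ring, the radical of the
annihilator of the graded module of a good filtration is closed under the Poisson
bracket. For $\cD_{X,x}[s]$ the bracket is the usual one in $(x,\xi)$, with $s$ as
a parameter.

\begin{proposition}\label{pprod}
Let $E$ be a coherent $\cD_X[s]$-module with $\crel E\subset\Lambda\times\CC^p$,
and put $S_\alpha(E)=\{c\ ;\ \Lambda_\alpha\times\{c\}\subset\crel E\}$.
\begin{enumerate}
\item The sets $S_\alpha(E)$ are algebraic, and
$\crel E=\bigcup_\alpha\Lambda_\alpha\times S_\alpha(E)$.
\item The annihilator of $E_x$ in $\CC[s]$ has zero set
$\bigcup_{x\in X_\alpha}S_\alpha(E)$.
\end{enumerate}
\end{proposition}

\begin{pf}
Put $Z=\crel E$, and let $Z_c\subset\Lambda$ be its fibre over $c\in\CC^p$. By
Gabber's theorem and Lemma~\ref{lnull}(2), the ideal sheaf of $Z$ is closed under
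the bracket. Consider a point $(z,c)$ near which $Z$ is smooth and $Z\to\CC^p$ has
constant rank. There $Z_c$ is smooth, and its tangent space is the common kernel
of the differentials $d_{x,\xi}g$, for $g$ vanishing on $Z$. These span an
isotropic space, so $\dim_zZ_c\ge n$. Such points are dense in $Z$, and fibre
dimension is upper semicontinuous, so the inequality holds at every point of $Z$.
Each $Z_c$ is therefore a union of components of $\Lambda$, which gives the
formula in (1). If $z\in\Lambda_\alpha$ lies on no other component, then
$S_\alpha(E)$ is the fibre of $Z$ over $z$, and hence is algebraic.

A polynomial $b$ that kills $E_x$ kills $\gr E_x$, so it vanishes on $S_\alpha(E)$
whenever $x\in X_\alpha$. Conversely, suppose that $b$ vanishes on these sets. By
local finiteness it vanishes on $Z$ above a neighbourhood of $x$. By
Lemma~\ref{lnull}(1), a power of $b$ kills $\gr E_x$, that is, lowers the
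filtration. The filtration is bounded below, so a higher power kills a finite set
of generators of $E_x$. As $b$ is central, that power kills $E_x$.
\end{pf}

\subsection{Cohen--Macaulay points}

Recall two properties of a nonzero Cohen--Macaulay module $G$ of dimension $d$
over a Noetherian local ring \cite[Theorem 17.3]{Mat}. First, all its associated
primes have dimension $d$, so the support of any nonzero submodule has pure
dimension $d$. Second, an element of the maximal ideal that vanishes on no
component of the support is injective on $G$, and its cokernel is Cohen--Macaulay
of dimension $d-1$.

\begin{lemma}\label{lcm}
Let $E$ be a coherent $\cD_X[s]$-module with a good filtration, such that
$\crel E=\Lambda\times\CC^p$. For each $\alpha$ there are a point
$z\in\Lambda_\alpha$ at which $\Lambda$ is smooth, and a nonempty Zariski open set
$\Omega\subset\CC^p$, such that $\cG(E)_{(z,c)}$ is Cohen--Macaulay for all
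$c\in\Omega$.
\end{lemma}

\begin{pf}
The support of $\cG(E)$ has pure codimension $n$. By the Auslander--Buchsbaum
formula, the set $Y$ where $\cG(E)$ is not Cohen--Macaulay is the union of the
supports of the sheaves $\Ext^j_{\cO}(\cG(E),\cO)$ for $n<j\le2n+p$. The $j$-th
support has codimension at least $j$, because a regular local ring of dimension
less than $j$ has global dimension less than $j$. So there is a point
$(z,c_0)\notin Y$ with $z\in\Lambda_\alpha$ a smooth point of $\Lambda$. By
flatness, the stalks of these sheaves above $x=\pi(z)$ come from the corresponding
$\Ext$ modules over $\cO_{X,x}[\xi,s]$. Hence $\Omega=\{c\ ;\ (z,c)\notin Y\}$ is
Zariski open, and it contains $c_0$.
\end{pf}

\section{Functional equations of a holonomic module}

Let $m$ be a section of a holonomic $\cD_X$-module, and put $M=\cD_Xm$. The sheaf
$\cM=M[1/F][s]f^s$ is a $\cD_X[s]$-module, a vector field $\partial$ acting by
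$$\partial(uf^s)=\Big(\partial u+\sum_js_j\frac{\partial(f_j)}{f_j}\,u\Big)f^s .$$
It has no $\CC[s]$-torsion. For $a\in\ZZ^p$, put
$$N_a=\cD_X[s]\,mf^{s+a}\subset\cM,$$
so that $N=N_0$ and $Q=N_0/N_\one$. These modules are coherent by the usual
criterion: the operators of sharp order at most $k$, applied to the generator,
give a coherent $\cO_X$-module for every $k$. The formula for $\partial$ shows that
$N[1/F]=\cM$. We order $\ZZ^p$ coordinatewise; then $N_{a'}\subset N_a$ for
$a\le a'$.

For $v\in\ZZ^p$, the translation $t^v:u(s)f^s\mapsto u(s+v)f^{s+v}$ is a
$\cD_X$-linear automorphism of $\cM$ with
$$t^v(P(s)e)=P(s+v)\,t^v(e),\qquad t^v(N_a)=N_{a+v}.$$
Let $E$ be $N_a$ or $N_a/N_{a'}$. Transporting a good relative filtration by $t^v$
gives identifications
\begin{equation}\label{etr}
\cG(t^vE)_{(z,c)}\simeq\cG(E)_{(z,c+v)},
\end{equation}
compatible with the translation of the local rings. In particular,
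$\crel(t^vE)$ is the translate of $\crel E$ by $-v$.

\subsection{Relative characteristic varieties of the modules $\cD_X[s]\,mf^{s+a}$}

We use Kashiwara's localization theorem \cite{K}: if a coherent $\cD_X$-module $P$
is holonomic outside $F^{-1}(0)$, then $P[1/F]$ is a holonomic $\cD_X$-module.

\begin{proposition}[Result~\ref{r1}]\label{plag}
There is a closed conic Lagrangian analytic subset $\Lambda$ of $T^*X$ such that
$\crel N_a=\Lambda\times\CC^p$ for all $a\in\ZZ^p$. Moreover,
$\car_{\cD_X}N(c)=\Lambda$ for all $c\in\CC^p$.
\end{proposition}

\begin{pf}
For $v\in\NN^p$ we have $t^vN\subset N$. So the fibre of $\crel N$ over a point of
$T^*X$ is an algebraic set stable under translation by $-\NN^p$. Since $\NN^p$ is
Zariski dense, this fibre is empty or equal to $\CC^p$. Thus
$\crel N=\Lambda\times\CC^p$ for a closed conic analytic set $\Lambda$, and the
same holds for $N_a$ by (\ref{etr}). Applying Lemma~\ref{lcut}(2) to
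$s_1-c_1,\dots,s_p-c_p$ in turn gives $\car_{\cD_X}N(c)=\Lambda$.

It remains to find, for each $x\in X$, one value of $c$ such that $N(c)$ is
holonomic near $x$. Outside $F^{-1}(0)$, every $N(c)$ is locally isomorphic to $M$.
By Kashiwara's theorem, $\cM(c)=N(c)[1/F]$ is holonomic. Choose $c$ by
Lemma~\ref{lreg} for $T=\cM_x/N_x$. By the snake lemma, the sequence
$0\to N_x\to\cM_x\to T\to0$ stays exact when we divide successively by
$s_1-c_1,\dots,s_p-c_p$. Hence the map of coherent modules $N(c)\to\cM(c)$ is
injective at $x$, and therefore near $x$.
\end{pf}

Proposition~\ref{pprod} now applies to the quotients $N_a/N_{a'}$. For $a\le a'$,
write
$$S_\alpha(a,a')=S_\alpha(N_a/N_{a'}),\qquad S_\alpha=S_\alpha(0,\one).$$

\begin{lemma}\label{lrules}
For $a\le a'\le a''$ and $v$ in $\ZZ^p$:
\begin{enumerate}
\item $S_\alpha(a,a'')=S_\alpha(a,a')\cup S_\alpha(a',a'')$;
\item $S_\alpha(a+v,a'+v)=S_\alpha(a,a')-v$;
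\item $S_\alpha(a,a')\ne\CC^p$, and near each point of $X$ the module
$N_a/N_{a'}$ is killed by a nonzero polynomial in $s$.
\end{enumerate}
\end{lemma}

\begin{pf}
The first rule comes from the exact sequence of the three quotients, and the
second from (\ref{etr}). By (\ref{etr}) again, $N_a$ and $N_{a'}$ have the same
multiplicity along $\Lambda_\alpha\times\CC^p$. Their quotient has multiplicity
zero there, so $S_\alpha(a,a')\ne\CC^p$. The last assertion follows from
Proposition~\ref{pprod}(2).
\end{pf}

Discarding the indices with $S_\alpha=\emptyset$, we obtain Result~\ref{r2} from
Proposition~\ref{pprod} and Lemma~\ref{lrules}(3).

\subsection{Irreducible components of the sets $S_\alpha$}

We fix $\alpha$ and write $S(a,a')$ for $S_\alpha(a,a')$.

\begin{proposition}\label{phyp}
An irreducible component $H$ of $S_\alpha$ of dimension $p-1$ is an affine
hyperplane $\{L=\gamma\}$, where the linear form $L$ has coprime coefficients in
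$\NN$.
\end{proposition}

\begin{pf}
Let $\Gamma=\{a\in\ZZ^p\ ;\ H+a=H\}$, and let $v\in\ZZ^p$ have positive
coordinates. Given $a\in\ZZ^p$, choose $k\ge1$ with $a-kv\le0$ and $\one\le a+kv$.
By Lemma~\ref{lrules},
$$H\subset S(0,\one)\subset S(a-kv,a+kv)
=\bigcup_{j=-k}^{k-1}\big(S(0,v)-a-jv\big).$$
So for some $j$ the hypersurface $H+a+jv$ is one of the finitely many components
of $S(0,v)\neq\CC^p$. Two vectors $a$ that lead to the same component are congruent
modulo $\Gamma+\ZZ v$. Therefore
\begin{equation}\label{eindex}
\Gamma+\ZZ v\ \text{ has finite index in }\ZZ^p .
\end{equation}
In particular $\Gamma$ has rank at least $p-1$. Being algebraic, $H$ is invariant
under the Zariski closure of $\Gamma$, which is its complex span. As $H$ is
irreducible of dimension $p-1$, the rank is exactly $p-1$ and $H$ is a coset of
that span. Thus $H=\{L=\gamma\}$, where $L$ has coprime integer coefficients and
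vanishes on $\Gamma$. By (\ref{eindex}), $L(v)\ne0$ for every integer vector $v$
with positive coordinates. So $L$ cannot have coefficients of both signs, and we
replace $L$ by $-L$ if necessary.
\end{pf}

\begin{proposition}\label{psmall}
For every irreducible component $Z$ of $S_\alpha$, there is $k\in\NN$ such that
$Z+k\one$ lies in a component of $S_\alpha$ of dimension $p-1$.
\end{proposition}

\begin{pf}
Give $N$ the good relative filtration generated by $mf^s$, and take $z$ and
$\Omega$ as in Lemma~\ref{lcm}. Pick $c\in Z$ and put $w=(z,c)$. Since
$\one+\NN^p$ is Zariski dense, there is an integer vector $a\ge\one$ with
$c+a\in\Omega$. By (\ref{etr}), $\cG(N_a)_w$ is Cohen--Macaulay of dimension
$n+p$.

Let $b\in\CC[s]$ be nonzero, with $bN\subset N_a$ near $\pi(z)$. As $\cM$ has no
$\CC[s]$-torsion, multiplication by $b$ is an embedding
$$N/N_a\hookrightarrow N_a/bN_a .$$
The polynomial $b$ vanishes on no component of $\Lambda\times\CC^p$, so it is
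injective on $\cG(N_a)_w$. With the induced filtrations, Lemma~\ref{lcut}(1) gives
$$\cG(N/N_a)_w\ \hookrightarrow\ \cG(N_a/bN_a)_w=\cG(N_a)_w\,/\,b\,\cG(N_a)_w .$$
The module on the left is nonzero, because $c\in S(0,\one)\subset S(0,a)$. The
module on the right is then Cohen--Macaulay of dimension $n+p-1$. Hence the
support of the module on the left has pure dimension $n+p-1$. This support is the
germ of $\Lambda_\alpha\times S(0,a)$ at $w$, so every component of $S(0,a)$
through $c$ has dimension $p-1$. Let $H$ be one that contains $Z$. If
$a\le r\one$, then
$$H\subset S(0,a)\subset S(0,r\one)=\bigcup_{k=0}^{r-1}(S_\alpha-k\one).$$
So for some $k\geq0$ the hypersurface $H+k\one$ is a component of $S_\alpha$, and
it contains $Z+k\one$.
\end{pf}

The two propositions together give the main statement.

\begin{theorem}[Result~\ref{r3}]\label{tmain}
We have $\crel Q=\bigcup_\alpha T^*_{X_\alpha}X\times S_\alpha$, and for each
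nonempty $S_\alpha$:
\begin{itemize}
\item $\dim S_\alpha=p-1$;
\item the components of dimension $p-1$ are hyperplanes
$H_{\alpha,\beta}=\{L_{\alpha,\beta}=\gamma_{\alpha,\beta}\}$, where
$L_{\alpha,\beta}$ has coprime coefficients in $\NN$;
\item every other component lies in $H_{\alpha,\beta}-k\one$ for some $\beta$ and
some $k\in\NN$.
\end{itemize}
\end{theorem}

\subsection{Consequences for the Bernstein ideal $\cB(m,x_0)$}

\subsubsection{The holonomic case}

Fix $x_0\in X$, and let $\alpha$ run over the finitely many indices with
$x_0\in X_\alpha$. The zero set of $\cB(m,x_0)$ is $\bigcup S_\alpha$, and its
components of dimension $p-1$ are the $H_{\alpha,\beta}$.

\begin{definition}
The slopes at $x_0$ are the vector hyperplanes $\ker L_{\alpha,\beta}$. They form
the set $\cH(x_0,m)$.
\end{definition}

\begin{corollary}[Result~\ref{r4}, including Sabbah's theorem]\label{cmin}
The ideal $\cB(m,x_0)$ contains a product $b_0$ of affine forms whose set of
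directions is $\cH(x_0,m)$. Every element of $\cB(m,x_0)$ has an affine factor in
each of these directions. The radical of $\ini\cB(m,x_0)$ is generated by the
product of the distinct forms $L_{\alpha,\beta}$.
\end{corollary}

\begin{pf}
By Theorem~\ref{tmain}, for $r$ large the polynomial
$$\prod_{\alpha,\beta}\ \prod_{k=0}^{r}
\big(L_{\alpha,\beta}(s+k\one)-\gamma_{\alpha,\beta}\big)$$
vanishes on the zero set of $\cB(m,x_0)$. By Hilbert's Nullstellensatz, some power
$b_0$ of it lies in $\cB(m,x_0)$. Any $b\in\cB(m,x_0)$ vanishes on
$H_{\alpha,\beta}$, so it is divisible by
$L_{\alpha,\beta}-\gamma_{\alpha,\beta}$. Thus the product of the distinct
$L_{\alpha,\beta}$ divides every $\ini b$, while $\ini b_0$ divides a power of
that product.
\end{pf}

\begin{corollary}[Result~\ref{r5}]
The image under $\Exp$ of the zero set of $\cB(m,x_0)$ is the union over
$\alpha,\beta$ of the sets
$$\{\sigma\in(\CC^*)^p\ ;\
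\sigma_1^{l_1}\cdots\sigma_p^{l_p}=e^{2i\pi\gamma_{\alpha,\beta}}\},
\qquad\text{where }L_{\alpha,\beta}=\textstyle\sum l_js_j .$$
\end{corollary}

\begin{pf}
The map $\Exp$ is invariant under $\ZZ^p$, so by Theorem~\ref{tmain} the image is
$\bigcup\Exp(H_{\alpha,\beta})$. As the $l_j$ are coprime,
$H_{\alpha,\beta}+\ZZ^p$ is the set of all $s$ with
$L_{\alpha,\beta}(s)\in\gamma_{\alpha,\beta}+\ZZ$. This is the inverse image under
$\Exp$ of the displayed set.
\end{pf}

\subsubsection{The regular holonomic case}\label{sreg}

Suppose that $M=\cD_Xm$ is regular holonomic. Let $W^\sharp$ be the closure in
$T^*X\times\CC^p$ of
$$\Big\{\Big(x,\ \xi+\sum_js_j\frac{df_j(x)}{f_j(x)},\ s\Big)\ ;\
(x,\xi)\in\car_{\cD_X}M,\ F(x)\ne0,\ s\in\CC^p\Big\}.$$
It is analytic of pure dimension $n+p$. Let $W^\sharp(0)\subset T^*X$ be its fibre
over $s=0$. We use the following results of Brian\c{c}on, Maisonobe and Merle
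\cite{BMM1,BMM2,BMM3}.
\begin{itemize}
\item[(a)] $\csh N=W^\sharp$ and $\csh Q=W^\sharp\cap F^{-1}(0)$.
\item[(b)] $W^\sharp(0)$ is Lagrangian. Every irreducible component of
$W^\sharp\cap F^{-1}(0)$ has dimension $n+p-1$, and its image in $\CC^p$ is a
vector hyperplane.
\end{itemize}
The next two propositions make up Result~\ref{r6}.

\begin{proposition}
We have $\crel N=W^\sharp(0)\times\CC^p$.
\end{proposition}

\begin{pf}
The $p$ equations $s_1=\dots=s_p=0$ lower the dimension of $W^\sharp$ from $n+p$
to $n$. So at any point of $W^\sharp(0)\times\{0\}$, the first $i$ of them cut out
a germ of pure dimension $n+p-i$, for every $i$. We may therefore apply
Lemma~\ref{lcut}(2), for the sharp filtration, to $s_1,\dots,s_p$ in turn. This
gives $\car_{\cD_X}N(0)=W^\sharp(0)$, and the left side is $\Lambda$ by
Proposition~\ref{plag}.
\end{pf}

\begin{proposition}
The slopes at $x_0$ are the images in $\CC^p$ of the irreducible components of
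$W^\sharp\cap F^{-1}(0)$ that meet $\pi^{-1}(x_0)$.
\end{proposition}

\begin{pf}
Let $b_0=\ell_1\cdots\ell_r$ be the product of affine forms given by
Corollary~\ref{cmin}. Its symbol $\ini b_0$ vanishes on $\csh Q$ above a
neighbourhood of $x_0$, hence on every component that meets $\pi^{-1}(x_0)$. The
image of such a component is a hyperplane contained in the union of the slopes,
so it is a slope.

Conversely, let $H=\{L=\gamma\}$ be a hyperplane in the zero set of $\cB(m,x_0)$.
By (a) and (b), it is enough to show that $\csh Q\cap\{L=0\}$ has dimension at
least $n+p-1$ at the point $o=(x_0,0,0)$. Indeed, a component of $\csh Q$ through
$o$ then lies in $\{L=0\}$, and its image must be $\ker L$.

The question is local, so we shrink $X$ until $b_0Q=0$. Choose $\alpha$ with
$x_0\in X_\alpha$ and $H\subset S_\alpha$. Among the successive quotients of
$$Q\supset\ell_1Q\supset\ell_1\ell_2Q\supset\dots\supset b_0Q=0$$
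there is one, say $E$, with $H\subset S_\alpha(E)$. It is killed by some $\ell_j$,
so $S_\alpha(E)=H=\{\ell_j=0\}$ and $\csh E\subset\csh Q\cap\{L=0\}$. An affine
change of the variables $s$ preserves both filtrations, so we may assume that
$\ell_j=s_p$. Choose $c_1,\dots,c_{p-1}$ by Lemma~\ref{lreg} for $T=E_{x_0}$, and
put
$$c=(c_1,\dots,c_{p-1},0),\qquad E^{(i)}=E\Big/\sum_{k\le i}(s_k-c_k)E .$$
Thus $E^{(0)}=E$ and $E^{(p-1)}=E(c)$.

If $z\in\Lambda_\alpha$ lies on no other component of $\Lambda$, then
$\crel E=\Lambda_\alpha\times H$ near $(z,c)$. Applying Lemma~\ref{lcut}(2)
$p-1$ times gives $z\in\car_{\cD_X}E(c)$. Such points $z$ are dense in
$\Lambda_\alpha$, so $\csh E(c)$ contains $\Lambda_\alpha\times\{0\}$ and has
dimension at least $n$ at $o$. On the other hand, for $1\le i\le p-1$, the choice
of $c$ gives exact sequences near $x_0$
$$0\longrightarrow E^{(i-1)}\xrightarrow{\ s_i-c_i\ }E^{(i-1)}
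\longrightarrow E^{(i)}\longrightarrow0 .$$
By additivity of multiplicities, $\csh E^{(i)}$ contains no component of
$\csh E^{(i-1)}$. The dimension at $o$ therefore drops at each of the $p-1$ steps,
and $\dim_o\csh E\ge n+p-1$.
\end{pf}

\end{document}
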